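\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\famS}{\mathcal{S}}
\newcommand{\kk}[1]{k[\![#1]\!]}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\lqt}{\backslash}
\newcommand{\kb}{\bar\kappa}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{clly}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{cnv}{Conventions}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newenvironment{introthm}[1]
 {\par\medskip\noindent{\bf Theorem \ref{#1}.}\em}{\par\medskip}
\numberwithin{equation}{section}

\title{The Hanna Neumann inequality for free pro-$p$ products}
\author{Claude}
\date{Autonomous unpublished manuscript}

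\begin{document}
\maketitle

\begin{abstract}
We prove a strengthened Hanna Neumann inequality for the Kurosh rank in every free pro-$p$ product, with the best possible constant. The constant is $1$ for torsion-free groups, and is otherwise $p/(p-2)$, $2$ or $4$. We also find the best constant for every finitely generated virtually free pro-$p$ group. As an application, the class of torsion-free pro-$p$ groups satisfying the strengthened Hanna Neumann inequality is closed under free products.
\end{abstract}

\section{Introduction}

A pro-$p$ group pair $(G,\famS)$ has cohomological dimension at most one exactly when $G$ is the free pro-$p$ product of $\famS$ and a free pro-$p$ group. Wilkes \cite{Wil22} proved this, and used it to recover the Kurosh Subgroup Theorem of Haran and Melnikov. That theorem describes the subgroups of a free product one at a time. In this paper we answer the question which comes next: how complicated can the intersection of two subgroups be?

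For discrete free groups the answer is the Hanna Neumann conjecture, proved by Friedman \cite{Fri15} and Mineyev \cite{Min12}. For discrete free products, Dicks and Ivanov \cite{DI08} conjectured an exact constant for subgroups meeting the conjugates of the factors trivially. They proved it when there is $2$-torsion, and up to a factor of two in general. Bounds for the Kurosh rank were given by Ivanov \cite{Iva08} and, with constant $1$ for right-orderable factors, by Antol\'in--Martino--Schwabrow \cite{AMS14}.

These arguments use the finite core graph of a subgroup, which is not available for pro-$p$ groups. Lubotzky \cite{Lub82} showed that two finitely generated subgroups of a free pro-$p$ group have finitely generated intersection, but no bound of any kind was known until Jaikin-Zapirain \cite{Jai17} proved the Hanna Neumann inequality for these groups. Jaikin-Zapirain and Shusterman \cite{JS19} extended it to non-solvable Demushkin groups. For free pro-$p$ products, Shusterman and Zalesskii \cite{SZ20} proved that finite generation of intersections is inherited from the factors. We know of no earlier bound which is uniform in the factors.

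The \emph{Kurosh rank} $\kappa(H)$ of a subgroup $H$ is the number of factors in its Kurosh decomposition, a free factor of rank $f$ being counted $f$ times (Definition \ref{def:kurosh}). Put $\kb(H)=\max\{\kappa(H)-1,0\}$ and
\[
\sigma(G)=\begin{cases}
1&\text{if $G$ is torsion-free,}\\
p/(p-2)&\text{if $p$ is odd and $G$ has torsion,}\\
2&\text{if $p=2$ and $G$ has torsion but no subgroup of order $4$,}\\
4&\text{if $p=2$ and $G$ has a subgroup of order $4$.}
\end{cases}
\]
These are the constants predicted by Dicks and Ivanov in the discrete setting.

\begin{introthm}{thm:main}
Let $(G,\famS)$ be a pro-$p$ group pair with $\cd_p(G,\famS)\leq1$, for instance any free pro-$p$ product with its family of factors. If $H$ and $K$ are closed subgroups of finite Kurosh rank then
\[\sum_{g\in H\lqt G/K}\kb(H\cap gKg^{-1})\leq\sigma(G)\,\kb(H)\,\kb(K).\]
\end{introthm}

No finiteness condition is placed on the factors. The theorem holds equally for groups acting on pro-$p$ trees with trivial edge stabilisers. The constant is attained in every non-trivial free product $A\amalg B$ other than the infinite dihedral pro-$2$ group (Proposition \ref{prop:sharp}).

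There is a consequence for the ordinary rank. Write $d(H)$ for the minimal number of generators and $\bar d(H)=\max\{d(H)-1,0\}$. Say that $G$ satisfies the \emph{strengthened Hanna Neumann inequality} if
\[\sum_{g\in H\lqt G/K}\bar d(H\cap gKg^{-1})\leq\bar d(H)\,\bar d(K)\]
for all finitely generated closed subgroups $H$ and $K$.

\begin{introthm}{thm:closure}
If two torsion-free pro-$p$ groups satisfy the strengthened Hanna Neumann inequality, then so does their free pro-$p$ product.
\end{introthm}

We also obtain a uniform bound for intersections in Sylow subgroups of absolute Galois groups of global fields (Corollary \ref{cor:galois}).

We approach Theorem \ref{thm:main} through virtually free quotients $\Gamma$. Applying \cite{Jai17} to an open normal free subgroup of $\Gamma$ gives an inequality whose constant is the index of that subgroup, and so gives nothing in the limit. Our first task is therefore to find the true constant. Write $r(L)=-\chi(L)$ for the negative of the Euler characteristic, and $\bar r(L)=\max\{r(L),0\}$.

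\begin{introthm}{thm:vfree}
Let $\Gamma$ be a finitely generated virtually free pro-$p$ group with $r(\Gamma)>0$, and let $\rho$ be the least positive value of $r$ on its finitely generated subgroups. For all finitely generated $H,K\leq\Gamma$,
\[\sum_{g\in H\lqt\Gamma/K}\bar r(H\cap gKg^{-1})\leq\rho^{-1}\,\bar r(H)\,\bar r(K),\]
and the constant $\rho^{-1}$ is best possible.
\end{introthm}

Following \cite{Jai17}, we prove this as an inequality for tensor products of modules, by passing to submodules of codimension one. In place of $L^2$-Betti numbers we measure modules by an analogue of Friedman's maximum excess \cite{Fri15}. The difficulty is that a module may have far smaller excess than any subgroup. The main new idea is that a largest extremal module for the inequality has a universal property. This property makes its dual a commutative algebra whose Frobenius map is the identity. The extremal module is therefore a permutation module, and does come from subgroups.

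Section \ref{sec:background} collects facts about the Kurosh rank, and Section \ref{sec:excess} introduces the excess of a module. Theorem \ref{thm:vfree} is proved in Section \ref{sec:vfree}. In Section \ref{sec:products} we pass to arbitrary free products, which requires showing that the torsion created by taking quotients does no harm. Section \ref{sec:applications} contains the examples and applications.

\begin{cnv}
The following apply throughout.
\begin{itemize}
\item Groups are pro-$p$, subgroups are closed, maps are continuous, and generation is topological. The symbol $\amalg$ denotes the free pro-$p$ product.
\item $k$ is the field with $p$ elements. Modules are profinite $\kk{G}$-modules, and $\otimes$ is the completed tensor product over $k$ with the diagonal action. We abbreviate $H_n(G;k)$ to $H_n(G)$.
\item $G_x$ is the stabiliser of a point $x$ of a $G$-space.
\end{itemize}
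\end{cnv}

\section{Background}\label{sec:background}

We use the standard homology theory of profinite groups \cite{RZ10}. In particular homology commutes with inverse limits, and a module $M$ over a pro-$p$ group $G$ is free if and only if it is projective, if and only if $H_1(G;M)=0$.

\subsection{Permutation modules}

\begin{lem}\label{lem:orbits}
Let $x_1,\ldots,x_n$ lie in distinct orbits of a profinite $H$-space $\Sigma$, and let $\Sigma'$ be the union of these orbits. The maps $\bigoplus_iH_j(H_{x_i})\to H_j(H;\kk{\Sigma})$ are injective. If $H$ acts freely off $\Sigma'$, then $\kk{\Sigma}/\kk{\Sigma'}$ is free and the maps are bijective for $j\geq1$.
\end{lem}
\begin{proof}
By Shapiro's Lemma the domain is $H_j(H;\kk{\Sigma'})$. The set $\Sigma'$ is the intersection of its clopen invariant neighbourhoods $\Sigma_\alpha$, and each $\kk{\Sigma_\alpha}$ is a direct summand of $\kk{\Sigma}$. Taking the inverse limit gives injectivity. Under the extra hypothesis, the quotient is the inverse limit of the free modules $\kk{\Sigma\smallsetminus\Sigma_\alpha}$.
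\end{proof}

\subsection{Kurosh rank}

Call a non-empty profinite $G$-space $\Omega$ \emph{one-dimensional} if the module
\[\Delta_\Omega=\ker(\kk{\Omega}\to k)\]
is free. This condition passes to subgroups of $G$. It holds for the vertex space of a pro-$p$ tree on which $G$ acts with trivial edge stabilisers. It also holds for $G/\famS$ when $\cd_p(G,\famS)\leq1$, because $H^2(G,\famS;k)=\Ext^1_{\kk{G}}(\Delta_{G/\famS},k)$. In particular \cite[Section 6]{Wil22}, it holds for the \emph{standard space} $\bigsqcup_iG/A_i$ of a decomposition $G=A_1\amalg\cdots\amalg A_m\amalg F$ with $F$ free. Here $m\geq1$, and trivial $A_i$ are allowed.

\begin{defn}\label{def:kurosh}
Let $H\leq G$. A point $\omega\in\Omega$, or its $H$-orbit, is \emph{singular} for $H$ if $H_\omega\neq1$. Let $\widetilde H$ be the subgroup generated by all the $H_\omega$. The \emph{Kurosh rank} $\kappa(H)$ is the number of singular $H$-orbits plus $d(H/\widetilde H)$. It may be infinite.
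\end{defn}

The next lemma gives the forms of the theorems of Kurosh and Grushko which we need. The homological method is standard; compare \cite[Section 6]{Wil22}.

\begin{lem}\label{lem:kurosh}
Let $\Omega$ be one-dimensional and let $H\leq G$.
\begin{enumerate}[(a)]
\item If $\omega_1,\ldots,\omega_n$ lie in distinct $H$-orbits then $\bigoplus_iH_1(H_{\omega_i})$ embeds in $H_1(H)$.
\item A non-trivial element fixes at most one point. Every finite subgroup fixes a point.
\item Suppose $\kappa(H)<\infty$. Let $\omega_1,\ldots,\omega_n$ be any representatives of the singular orbits, and let $t_1,\ldots,t_f\in H$ map to a basis of $H_1(H/\widetilde H)$. Then $H=H_{\omega_1}\amalg\cdots\amalg H_{\omega_n}\amalg F$, where $F$ is free on the $t_j$.
\item Suppose $H$ is generated by subgroups $B_1,\ldots,B_s$, fixing points $\omega_1,\ldots,\omega_s$, and by $t$ further elements. Then $\kappa(H)\leq s+t$. If equality holds then the $\omega_i$ lie in distinct singular orbits and $H_{\omega_i}=B_i$.
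\end{enumerate}
\end{lem}
\begin{proof}
Since $\Delta_\Omega$ is free, $H_j(H;\kk{\Omega})\to H_j(H)$ is injective for $j=1$ and bijective for $j=2$. So (a) follows from Lemma \ref{lem:orbits}.

The first part of (b) is (a) for procyclic $H$. A group $C$ of order $p$ has $H_2(C)\neq0$, so cannot act freely, and hence fixes exactly one point. A non-trivial finite subgroup has such a $C$ in its centre, and fixes the same point.

In (c), Lemma \ref{lem:orbits} shows that the natural map from the free product to $H$ is bijective on $H_1$ and $H_2$. Such a map of pro-$p$ groups is an isomorphism \cite[Proposition 1.6.15]{NSW}.

For (d), suppose the $\omega_i$ meet $s'$ singular orbits, and let $A\subseteq H_1(H)$ be the corresponding direct sum from (a). The space $H_1(H)/A$ is spanned by the $t$ further elements, and by (a) it has dimension at least $\kappa(H)-s'$. This gives the inequality. Equality forces $s'=s$ and makes the $t$ elements independent modulo $A$. Then $A$ is spanned by the images of the $B_i$, so $B_i$ maps onto $H_1(H_{\omega_i})$ and equals $H_{\omega_i}$.
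\end{proof}

We refer to (c) as a \emph{Kurosh decomposition}. A subgroup with $\kappa\leq1$ either fixes a point or acts freely. So (b)--(d) show that \emph{two non-trivial subgroups fixing distinct points generate their free product}.

The Kurosh rank does not drop under small perturbations.

\begin{lem}\label{lem:semicts}
Let $L\leq G$. Let $\omega_1,\ldots,\omega_n$ lie in distinct singular $L$-orbits and let $t_1,\ldots,t_f\in L$ be independent in $H_1(L/\widetilde L)$. For every small enough open normal $U_0\leq G$, these two properties persist when $L$ is replaced by any $P$ with $L\leq P\leq LU_0$. They also hold for $PZ/Z$ acting on $Z\lqt\Omega$, whenever $Z\leq U_0$ is normal in $G$.
\end{lem}
\begin{proof}
Choose $\psi\colon L\to k^f$ killing $\widetilde L$ and taking the $t_j$ to a basis. For small $U_0$ it extends to a homomorphism on $LU_0$ which kills $U_0$; moreover the $\omega_i$ lie in distinct $LU_0$-orbits and $L_{\omega_i}\not\leq U_0$. As $U_0$ shrinks, the compact sets
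\[\{(g,\omega)\in LU_0\times\Omega : g\omega=\omega,\ \psi(g)\neq0\}\]
have empty intersection. So for small $U_0$ the map $\psi$ kills every point stabiliser of $LU_0$. This proves the claim for $P$. For the quotient, note that an element of $PZ/Z$ fixing $Z\omega$ has a representative in $LU_0$ fixing $\omega$.
\end{proof}

\subsection{Free products with finite factors}

If $L$ is finitely generated and has an open free subgroup $F$, set
\[r(L)=-\chi(L)=(d(F)-1)/[L:F].\]
This does not depend on $F$, and $r(P)=[L:P]\,r(L)$ for $P$ open in $L$. Say that $\Gamma$ \emph{has finite factors} if $\Gamma=C_1\amalg\cdots\amalg C_s\amalg F$ with the $C_j$ finite and $F$ free of finite rank $f$. Such a group is virtually free, and
\begin{equation}\label{eq:euler}
r(\Gamma)=\sum_j\left(1-\frac1{|C_j|}\right)+f-1.
\end{equation}
We let $\Gamma$ act on its standard space. By Lemma \ref{lem:kurosh}, every finitely generated $Q\leq\Gamma$ again has finite factors. Its non-trivial point stabilisers are its non-trivial maximal finite subgroups, and every decomposition of $Q$ into non-trivial finite groups and a free group is a Kurosh decomposition.

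Suppose that $V=K\amalg K'$ has finite factors. We will use three facts.
\begin{enumerate}[(F1)]
\item $r(K)\leq r(V)$.
\item A finite subgroup of $V$ which meets $K$ non-trivially lies in $K$.
\item If $P\leq V$ is finitely generated and $x_1,\ldots,x_n\in V/K$ lie in distinct $P$-orbits, then $P_{x_1}\amalg\cdots\amalg P_{x_n}$ is a free factor of $P$.
\end{enumerate}
The first follows from \eqref{eq:euler}. The others are Lemma \ref{lem:kurosh}(b) and (c) for the space $V/K\sqcup V/K'$.

\begin{lem}\label{lem:retract}
Let $\Gamma$ have finite factors, let $Q\leq R\leq\Gamma$ be finitely generated, and let $\theta\colon R\to Q$ be a retraction. Take a Kurosh decomposition $Q=Q_{w_1}\amalg\cdots\amalg Q_{w_n}\amalg F$. Then $R_{w_1}\amalg\cdots\amalg R_{w_n}\amalg F$ is a free factor of $R$. If $R$ is generated by $F$ and subgroups $B_i\leq R_{w_i}$, then $R=B_1\amalg\cdots\amalg B_n\amalg F$.
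\end{lem}
\begin{proof}
The finite group $\theta(R_{w_i})$ contains $Q_{w_i}$, so equals it. Hence the $R_{w_i}$ are pairwise non-conjugate in $R$. Also $\theta(\widetilde R)\leq\widetilde Q$, so a basis of $F$ is independent in $H_1(R/\widetilde R)$. Now apply Lemma \ref{lem:kurosh}(c) and (d).
\end{proof}

\section{The excess of a module}\label{sec:excess}

In this section and the next, $\Gamma$ is a finitely generated pro-$p$ group with a fixed open normal free subgroup $F$ of index $m$. For a $\Gamma$-module $M$ write $h_i(M)=\dim H_i(F;M)$. Thus $M$ is finitely generated exactly when $h_0(M)$ is finite. Call $M$ \emph{finitely related} if $h_1(M)$ is finite, and \emph{finitely presented} if both numbers are finite.

Since $H_2(F;-)=0$, an inclusion of modules induces an inclusion on $H_1(F;-)$. So submodules of a finitely related module are finitely related, as are its quotients by finitely generated submodules. The long exact sequence then shows that finitely presented modules are closed under kernels, images, cokernels and extensions. On such modules the \emph{excess}
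\[e(M)=\big(h_1(M)-h_0(M)\big)/m\]
is additive in short exact sequences. By Shapiro's Lemma, $\kk{\Gamma/L}$ is finitely presented exactly when $L$ is finitely generated, and then $e(\kk{\Gamma/L})=r(L)$.

\begin{defn}
The \emph{maximum excess} $\beta(M)$ of a finitely related module $M$ is the largest value of $e(Y)$ for a finitely presented submodule $Y\subseteq M$. A submodule attaining it is a \emph{maximiser}.

A finitely presented module is \emph{positive} if all its non-zero finitely presented quotients have $e>0$. It is \emph{negative} if all its non-zero finitely presented submodules have $e<0$.
\end{defn}

The last two notions are modelled on the positive and negative modules of Cohn \cite{Coh06}. Note that $\beta(M)\in\frac1m\Z$ and $0\leq\beta(M)\leq h_1(M)/m$. Positive modules are closed under extensions and finitely presented quotients. By considering the image of a map, we see that
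\begin{equation}\label{eq:nomaps}
\Hom_\Gamma(T,Y)=0\quad\text{if $T$ is positive and }\beta(Y)=0.
\end{equation}

\begin{lem}\label{lem:beta}
Let $M$ be finitely related.
\begin{enumerate}[(a)]
\item For an exact sequence $0\to M'\to M\to M''\to0$ of finitely related modules, $\beta(M')\leq\beta(M)\leq\beta(M')+\beta(M'')$. Moreover $\beta$ is additive on finite direct sums.
\item There is a least maximiser $M^+$. It is positive, and $\beta(M/M^+)=0$.
\item There is a greatest maximiser $R$. If $M$ is finitely presented then $M/R$ is negative.
\end{enumerate}
\end{lem}
\begin{proof}
A finitely presented $Y\subseteq M$ is an extension of its image in $M''$ by $Y\cap M'$, and both of these are finitely presented. This gives the second inequality in (a), and the rest of (a) is clear.

The identity $e(Y+Y')+e(Y\cap Y')=e(Y)+e(Y')$ shows that maximisers are closed under finite sums and intersections. Choose a maximiser $Y_0$ with $h_1$ least. All maximisers inside $Y_0$ have the same group $H_1(F;-)$, and hence the same $h_0$. Passing to the inverse limit, their intersection has the same $h_1$ and no larger $h_0$. It is therefore the least maximiser.

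Next choose a maximiser $Y_1$ with $h_1$ greatest. Every maximiser containing $Y_1$ has the same $h_1$, so is generated over $\kk{F}$ by $h_0(Y_1)$ elements. Let $R$ be the closure of their union. Each finite quotient of $R$ is a quotient of one of them, so $h_0(R)\leq h_0(Y_1)$. Since $h_1(R)\geq h_1(Y_1)$, the module $R$ is the greatest maximiser. The remaining assertions follow from the additivity of $e$.
\end{proof}

Since $\Gamma$ is pro-$p$, every finite module $V$ is an iterated extension of copies of $k$. Thus $M\otimes V$ is an iterated extension of copies of $M$. This is what makes tensor products tractable.

\begin{lem}\label{lem:tensor}
If $M$ and $N$ are finitely related then so is $M\otimes N$. If in addition $\beta(M)=0$ then $\beta(M\otimes N)=0$.
\end{lem}
\begin{proof}
Choose an open submodule $N'$ such that the finite group $H_1(F;N)$ embeds in $H_1(F;N/N')$. Then $h_1(N')=0$. As $M\otimes N'$ is an inverse limit of iterated extensions of $N'$, also $h_1(M\otimes N')=0$. Hence
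\[h_1(M\otimes N)\leq h_1(M\otimes N/N')\leq h_1(M)\dim(N/N')<\infty.\]
Now let $\beta(M)=0$ and $T=(M\otimes N)^+$. By \eqref{eq:nomaps} we have $\Hom_\Gamma(T,M\otimes V)=0$ for each finite quotient $V$ of $N$. In the limit $\Hom_\Gamma(T,M\otimes N)=0$, so $T=0$.
\end{proof}

\begin{lem}\label{lem:perm}
Let $\Sigma$ be a profinite $\Gamma$-space such that $\kk{\Sigma}$ is finitely related. Then all point stabilisers are finitely generated, and
\[\beta(\kk{\Sigma})=\sum_{x\in\Gamma\lqt\Sigma}\bar r(\Gamma_x).\]
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:orbits} to $F$. Only finitely many $F$-orbits are not free, and their stabilisers are finitely generated. Their union $\Sigma'$ is $\Gamma$-invariant, and $\kk{\Sigma}/\kk{\Sigma'}$ has $h_1=0$. Points outside $\Sigma'$ have finite stabilisers and contribute nothing to the sum. By Lemma \ref{lem:beta}(a) we may therefore assume $\Sigma=\Gamma/L$.

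Clearly $\beta(\kk{\Gamma/L})\geq\bar r(L)$. Over $F$ this module is a sum of $[\Gamma:FL]$ modules $\kk{F/L_j}$ with $L_j\cong F\cap L$. A non-zero finitely generated submodule of $\kk{F/L_j}$ has $h_1\leq d(L_j)$ and $h_0\geq1$. So Lemma \ref{lem:beta}(a), applied to the group $F$, gives
\[m\,\beta(\kk{\Gamma/L})\leq[\Gamma:FL]\,\bar d(F\cap L)=m\,\bar r(L).\qedhere\]
\end{proof}

Let $H,K\leq\Gamma$ be finitely generated. Since $\kk{\Gamma/H}\otimes\kk{\Gamma/K}=\kk{\Gamma/H\times\Gamma/K}$, the last two lemmas show that the groups $H\cap gKg^{-1}$ are finitely generated, and that
\begin{equation}\label{eq:dictionary}
\beta\big(\kk{\Gamma/H}\otimes\kk{\Gamma/K}\big)=\sum_{g\in H\lqt\Gamma/K}\bar r(H\cap gKg^{-1}).
\end{equation}

\section{The virtually free case}\label{sec:vfree}

Fix a finitely related module $N$ and write $\beta_N(M)=\beta(M\otimes N)$. The function $\beta_N$ has the properties in Lemma \ref{lem:beta}(a), and it vanishes wherever $\beta$ does. We seek the best constant comparing it with $\beta$.

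\subsection{Carriers}

\begin{defn}
A \emph{carrier} is a positive module $X$ together with a map $\epsilon\colon X\to k$ whose kernel is negative.
\end{defn}

Every map $\phi\colon T\to k$ from a positive module gives rise to a carrier $X_\phi=T/R_\phi$, where $R_\phi$ is the greatest maximiser of $\ker\phi$. It is non-zero if $\phi\neq0$, and
\begin{equation}\label{eq:split}
\beta(R_\phi)=e(T)-e(X_\phi),\qquad\beta_N(T)\leq\beta_N(R_\phi)+\beta_N(X_\phi).
\end{equation}
For a non-zero carrier the map $\epsilon$ is onto, and $\beta_N(\ker\epsilon)=0$. Hence
\begin{equation}\label{eq:bounds}
0<e(X)\leq e(k),\qquad\beta_N(X)\leq\beta_N(k)=\beta(N).
\end{equation}
All these numbers lie in $\frac1m\Z$, so the ratio $\beta_N(X)/e(X)$ takes only finitely many values. Let $\lambda$ be the largest, with $\lambda=0$ if there is no non-zero carrier.

\begin{prop}\label{prop:lambda}
We have $\beta_N(M)\leq\lambda\beta(M)$ for every finitely related $M$.
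\end{prop}
\begin{proof}
We induct on $\beta(M)$, the case $\beta(M)=0$ being Lemma \ref{lem:tensor}. Otherwise $T=M^+$ is non-zero, so it has a non-zero map $\phi$ to $k$. We have $\beta_N(M)=\beta_N(T)$ because $\beta(M/T)=0$. Since $\beta(R_\phi)<e(T)=\beta(M)$, induction and \eqref{eq:split} give
\[\beta_N(T)\leq\lambda\big(e(T)-e(X_\phi)\big)+\lambda e(X_\phi)=\lambda\beta(M).\qedhere\]
\end{proof}

\begin{rmk}
If $\Gamma$ is free we may take $m=1$. Then $e(X)\geq1$ in \eqref{eq:bounds}, so $\lambda\leq\beta(N)$, and we have already recovered the Hanna Neumann inequality of \cite{Jai17}. In general this reasoning only gives $\lambda\leq m\beta(N)$.
\end{rmk}

\subsection{Subgroups from carriers}

Call a module $T$ \emph{extremal} if it is positive and $\beta_N(T)=\lambda e(T)$. By Proposition \ref{prop:lambda}, it suffices to check the inequality $\geq$. Extremal modules have three closure properties.
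\begin{enumerate}[(E1)]
\item Finite direct sums and direct summands of extremal modules are extremal.
\item If $T$ is extremal and $\phi\colon T\to k$, then $X_\phi$ is extremal. Indeed \eqref{eq:split} gives $\lambda e(T)\leq\lambda(e(T)-e(X_\phi))+\beta_N(X_\phi)$.
\item If $T$ is extremal and $V$ is finite, then $T\otimes V$ is extremal. It is positive, with excess $e(T)\dim V$, and the submodule $(T\otimes N)^+\otimes V$ shows that $\beta_N(T\otimes V)\geq\beta_N(T)\dim V$.
\end{enumerate}

\begin{prop}\label{prop:universal}
Suppose $\lambda>0$, and let $(X,\epsilon)$ be an extremal carrier with $e(X)$ as large as possible.
\begin{enumerate}[(a)]
\item Every map from an extremal module to $k$ lifts uniquely through $\epsilon$.
\item There are finitely generated subgroups $L_1,\ldots,L_n$, with $n\geq1$, such that $X\cong\bigoplus_i\kk{\Gamma/L_i}$ and $\epsilon$ is the augmentation.
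\end{enumerate}
\end{prop}
\begin{proof}
(a) Uniqueness follows from \eqref{eq:nomaps}. Let $T$ be extremal and $\phi\colon T\to k$. Let $X'$ be the carrier associated with $(\epsilon,\phi)\colon X\oplus T\to k$. It is extremal by (E1) and (E2), so $e(X')\leq e(X)$.

The kernel $Y$ of the natural map $X\to X'$ lies in the negative module $\ker\epsilon$. So the image has excess $e(X)-e(Y)\geq e(X')$, strictly if $Y\neq0$. But a proper finitely presented submodule of the positive module $X'$ has excess less than $e(X')$. Hence $X\to X'$ is an isomorphism, and $T\to X'\cong X$ is the required lift.

(b) For a finite module $V$, apply (a) to the extremal module $X\otimes V^*$. We find that
\[\Hom_\Gamma(X,X\otimes V)\longrightarrow\Hom_\Gamma(X,V),\qquad\psi\longmapsto(\epsilon\otimes\id)\psi,\]
is a bijection. Taking inverse limits, the same is true for every profinite module $V$. With $V=X$ we obtain a unique map
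\[\delta\colon X\to X\otimes X\quad\text{such that}\quad(\epsilon\otimes\id)\delta=\id.\]
The endomorphism $(\id\otimes\epsilon)\delta$ of $X$ lifts $\epsilon$, so it is the identity. By uniqueness, $\delta$ is therefore unchanged by swapping the tensor factors. The maps $(\delta\otimes\id)\delta$ and $(\id\otimes\delta)\delta$ both yield $\delta$ when $\epsilon$ is applied to the first factor, so they agree by the case $V=X\otimes X$.

The Pontryagin dual $A$ of $X$ is thus a commutative associative $k$-algebra with unit $\epsilon$, on which $\Gamma$ acts by automorphisms. The Frobenius map $a\mapsto a^p$ is $k$-linear, commutes with $\Gamma$ and fixes the unit. Its dual is an endomorphism of $X$ lifting $\epsilon$, and hence is the identity. So $a^p=a$ for all $a\in A$.

Every finitely generated subalgebra of $A$ is now finite and reduced, with all residue fields equal to $k$. It is therefore a product of copies of $k$. As in Stone duality, $A$ is the algebra of continuous $k$-valued functions on the profinite $\Gamma$-space $\Sigma$ of algebra maps $A\to k$. That is, $X=\kk{\Sigma}$ with its augmentation. Since $X$ is non-zero and finitely presented, $\Sigma$ is a non-empty finite union of orbits with finitely generated stabilisers.
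\end{proof}

\subsection{Conclusion}

Call the groups $L_i$ of Proposition \ref{prop:universal} the \emph{critical subgroups} of $N$. If $L$ is critical then $\kk{\Gamma/L}$ is an extremal carrier, by (E1). So \eqref{eq:bounds} gives
\begin{equation}\label{eq:critical}
r(L)>0,\qquad\lambda\,r(L)=\beta_N(\kk{\Gamma/L})\leq\beta(N).
\end{equation}
Combining this with Proposition \ref{prop:lambda}, for every finitely related $M$ we have
\begin{equation}\label{eq:key}
\beta(M\otimes N)\leq\beta(M)\,\beta(N)/r(L).
\end{equation}
When $\lambda=0$ the left-hand side is simply zero.

We record one more property. If $L'\geq L$ is finitely generated, then the kernel of $\kk{\Gamma/L}\to\kk{\Gamma/L'}$ lies in the negative module $\ker\epsilon$. Therefore
\begin{equation}\label{eq:compressed}
r(L')\geq r(L).
\end{equation}

\begin{theorem}\label{thm:vfree}
Let $\Gamma$ be a finitely generated virtually free pro-$p$ group with $r(\Gamma)>0$, and let $\rho$ be the least positive value of $r$ on its finitely generated subgroups. For all finitely generated $H,K\leq\Gamma$,
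\[\sum_{g\in H\lqt\Gamma/K}\bar r(H\cap gKg^{-1})\leq\rho^{-1}\,\bar r(H)\,\bar r(K),\]
and the constant $\rho^{-1}$ is best possible.
\end{theorem}
\begin{proof}
The number $\rho$ exists because $r$ takes values in $\frac1m\Z$. The inequality follows from \eqref{eq:key}, Lemma \ref{lem:perm} and \eqref{eq:dictionary}. Equality holds when $H=K$ and $r(H)=\rho$.
\end{proof}

\begin{rmk}
For $N=\kk{\Gamma/K}$, equation \eqref{eq:critical} shows that $\lambda$ is the best constant for the individual subgroup $K$, as $H$ varies. This constant is thus rational and attained.
\end{rmk}

\section{Arbitrary free products}\label{sec:products}

\subsection{The obstruction to taking limits}

By \eqref{eq:euler}, a group $L$ with finite factors and $r(L)>0$ satisfies
\begin{equation}\label{eq:gap}
r(L)\geq1-2/p\quad(p\text{ odd}),\qquad r(L)\geq1/4\quad(p=2).
\end{equation}
Replacing the factors of a free product by finite quotients will therefore give Theorem \ref{thm:main} with constant $p/(p-2)$ or $4$. This is not enough when $\sigma(G)$ is $1$ or $2$. The finite quotients of a torsion-free group have plenty of small subgroups, and these could occur as factors of a critical subgroup.

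However, in a fine enough quotient such small subgroups lie close to the identity. We will show that a small factor close to the identity can be enlarged without losing extremality. This will contradict Proposition \ref{prop:universal}.

\subsection{Small factors of critical subgroups}\label{sec:small}

Fix the following data.
\begin{itemize}
\item An integer $b\geq1$.
\item A group $\Gamma$ with finite factors, each of which contains a central elementary abelian subgroup $D_j$ of order greater than $pb$.
\item An open normal subgroup $U\leq\Gamma$ containing every $D_j$, an open subgroup $V\geq U$, and a free factor $K$ of $V$.
\end{itemize}
Let $N=\kk{\Gamma/K}$, assume $\lambda>0$, and let $L$ be a critical subgroup. Take a Kurosh decomposition
\[L=C_1\amalg\cdots\amalg C_s\amalg F_L,\qquad C_j=L_{v_j},\]
and let $f$ be the rank of $F_L$. Call $C_j$ \emph{small} if $|C_j|\leq b$. Put $C_j^0=C_j\cap U$ if $C_j$ is small, and $C_j^0=1$ otherwise. Define
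\[\bar L=C_1/C_1^0\amalg\cdots\amalg C_s/C_s^0\amalg F_L.\]

First we check that there is room to enlarge a small factor.

\begin{lem}\label{lem:room}
Suppose $r(L)<1$, and let $C=L_v$ be a small factor. There is an element $z\in U$ of order $p$, central in $\Gamma_v$, and a retraction $\gp{L,z}\to L$ killing $z$.
\end{lem}
\begin{proof}
Let $D\leq U$ be the conjugate of one of the $D_j$ which lies in $\Gamma_v$.

Suppose first that $L$ lies in a subgroup $L'$ which is a free product of two non-trivial finite groups, and that $|L'_v|\leq pb$. Write $L'=L'_v\amalg B$ and choose $z\in D\smallsetminus L'_v$. The groups $L'_v\times\gp z$ and $B$ fix distinct points, so they generate their free product. Killing $z$ retracts this onto $L'$, and restricts to the retraction we need. Call this the \emph{two-factor case}.

Since $0<r(L)<1$ and $s\geq1$, equation \eqref{eq:euler} shows that $(s,f)$ is $(2,0)$, $(1,1)$ or $(3,0)$. The first is the two-factor case with $L'=L$. Otherwise choose $z_0\in D\smallsetminus C$ and put $L'=\gp{L,z_0}$. This group is neither finite nor procyclic, so $\kappa(L')\geq2$.

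Let $L=C\amalg\gp t$. By Lemma \ref{lem:kurosh}(d) we have $\kappa(L')=2$ and $L'_v=C\times\gp{z_0}$. If $L'$ has two singular orbits, we are in the two-factor case. If it has one, then $L'=(C\times\gp{z_0})\amalg\gp t$ and we take $z=z_0$.

Let $L=C\amalg C'\amalg C''$. If $\kappa(L')=3$ then $L'=(C\times\gp{z_0})\amalg C'\amalg C''$, and we take $z=z_0$. Otherwise two of the three fixed points of $C$, $C'$, $C''$ lie in one orbit $L'w$. Let $B$ be whichever of $C\times\gp{z_0}$, $C'$, $C''$ belongs to the third point. The groups $L'_w$ and $B$ span $H_1(L')$, so they generate $L'$, and $L'=L'_w\amalg B$ by Lemma \ref{lem:kurosh}. If $B$ were $C'$ or $C''$, then \eqref{eq:euler} would give
\[r(L')<1-1/|B|\leq r(L),\]
contrary to \eqref{eq:compressed}. So $B=C\times\gp{z_0}$, and we are in the two-factor case.
\end{proof}

\begin{prop}\label{prop:small}
If $r(L)<1$ then $r(\bar L)>0$.
\end{prop}
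\begin{proof}
Suppose that $r(L)<1$ and $r(\bar L)\leq0$.

Let $x_1,\ldots,x_n\in\Gamma/K$ represent those $L$-orbits whose stabilisers $J_i=L_{x_i}$ have $r(J_i)>0$. By \eqref{eq:dictionary} and \eqref{eq:critical},
\begin{equation}\label{eq:sumJ}
\sum_ir(J_i)=\lambda\,r(L).
\end{equation}
Let $y_i$ be the image of $x_i$ in $\Gamma/V$. We choose the $x_i$ so that any two $y_i$ in the same $L$-orbit are equal. The group $\Gamma_{x_i}$ is a free factor of $\Gamma_{y_i}$. So (F3) shows, for each $y$ among the $y_i$, that
\begin{equation}\label{eq:factors}
\coprod_{i\,:\,y_i=y}J_i\quad\text{is a free factor of }L_y.
\end{equation}
Note that $U$ acts trivially on $\Gamma/V$. Finally, for finitely generated $Q\leq L$ define
\[a_j(Q)=\sum_w[L_w:Q_w],\]
where $w$ runs over representatives of the singular $Q$-orbits in $Lv_j$.

\medskip\noindent\emph{Step 1: choosing a factor.}
Put $\eta_j=(|C_j^0|-1)/|C_j|$ and $\eta=\sum_j\eta_j$. Then $\eta=r(L)-r(\bar L)>0$.

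Fix $i$ and write $J=J_i$, $P=L_{y_i}$ and $q=[L:P]$. The kernel of $L\to\bar L$ is generated by the conjugates of the $C_j^0$, and these all lie in $P$. So the image $\bar P$ of $P$ has index $q$ in $\bar L$. It is obtained from any Kurosh decomposition of $P$ by replacing each factor $P_{lv_j}$, where $l\in L$, with its quotient by $lC_j^0l^{-1}$.

Use a decomposition of $P$ which extends one of $J$. We see that the image $\bar J$ of $J$ is a free factor of $\bar P$, and by \eqref{eq:euler} and (F1) that
\[r(J)=r(\bar J)+\sum_ja_j(J)\eta_j,\qquad r(\bar J)\leq r(\bar P)=q\,r(\bar L).\]
Moreover $a_j(J)\leq a_j(P)\leq q$, by counting the orbits of $C_j$ on $L/P$. So the weighted mean $\bar a(J)=\eta^{-1}\sum_ja_j(J)\eta_j$ is at most $q$. Since $r(\bar L)\leq0$, we obtain
\[r(J)\leq\bar a(J)\,r(\bar L)+\bar a(J)\,\eta=\bar a(J)\,r(L).\]
Summing over $i$ and using \eqref{eq:sumJ} gives $\lambda\leq\sum_i\bar a(J_i)$. Hence there is an index $j$ with $\eta_j>0$ and
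\begin{equation}\label{eq:manyvertices}
\sum_ia_j(J_i)\geq\lambda.
\end{equation}
Fix this $j$. The factor $C_j$ is small and meets $U$ non-trivially.

\medskip\noindent\emph{Step 2: enlarging it.}
Apply Lemma \ref{lem:room} to $C_j$, obtaining $z$ and a retraction $\theta$ from $L^\sharp=\gp{L,z}$ to $L$. For $w=lv_j$ with $l\in L$, put $z_w=lzl^{-1}$. This is well-defined, and the $z_w$ generate $\ker\theta$. In particular $\ker\theta\leq U$.

For finitely generated $Q\leq L$, let $Q^\sharp$ be generated by $Q$ and the $z_w$ for those $w\in Lv_j$ which are singular for $Q$. It retracts onto $Q$. By Lemma \ref{lem:retract}, any Kurosh decomposition of $Q$ becomes one of $Q^\sharp$ when each factor $Q_w$ with $w\in Lv_j$ is replaced by $Q_w\times\gp{z_w}$. Therefore
\begin{equation}\label{eq:sharp}
r(Q^\sharp)=r(Q)+a_j(Q)\,\zeta,\qquad\text{where }\zeta=(1-1/p)/|C_j|.
\end{equation}

Let $y$ be one of the $y_i$ and let $P=L_y$. Every point of $Lv_j$ is singular for $P$, since $C_j\cap U\neq1$. So $P^\sharp=\theta^{-1}(P)$, which is the stabiliser of $y$ in $L^\sharp$. By \eqref{eq:factors}, the free product of the $J_i^\sharp$ with $y_i=y$ is a free factor of $P^\sharp$.

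The group $J_i^\sharp$ fixes $x_i$. Indeed, if $w\in Lv_j$ is singular for $J_i$, then the finite group $(J_i)_w\times\gp{z_w}$ lies in $\Gamma_{y_i}$ and meets $\Gamma_{x_i}$ non-trivially, so (F2) applies. We thus have maps
\[\bigoplus_i\kk{\Gamma/J_i^\sharp}\xrightarrow{\ \Theta\ }\kk{\Gamma/L^\sharp\times\Gamma/K}\longrightarrow\kk{\Gamma/L^\sharp\times\Gamma/V},\]
where $\Theta(gJ_i^\sharp)=(gL^\sharp,gx_i)$.

The groups $L^\sharp$ and $L$ have the same orbits on $\Gamma/V$. So the kernel of the composite is the direct sum, over the distinct points $y$, of the modules induced from
\[\ker\Big(\bigoplus_{i\,:\,y_i=y}\kk{P^\sharp/J_i^\sharp}\to k\Big).\]
Each of these kernels is a submodule of the free module $\Delta_\Omega$, for $\Omega$ the standard space of a free decomposition of $P^\sharp$. Thus $h_1(\ker\Theta)=0$, and $\beta(\ker\Theta)=0$. By Lemma \ref{lem:beta}(a), \eqref{eq:sumJ}, \eqref{eq:manyvertices} and \eqref{eq:sharp},
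\[\beta_N(\kk{\Gamma/L^\sharp})\geq\sum_ir(J_i^\sharp)\geq\lambda\,r(L)+\lambda\zeta=\lambda\,r(L^\sharp).\]

\medskip\noindent\emph{Step 3: the contradiction.}
The module $\kk{\Gamma/L^\sharp}$ is positive, being a quotient of $\kk{\Gamma/L}$. By Step 2 it is extremal, so its augmentation lifts to the carrier $X$ of Proposition \ref{prop:universal}. By uniqueness of lifts, the composite
\[\kk{\Gamma/L}\longrightarrow\kk{\Gamma/L^\sharp}\longrightarrow X\]
is the inclusion of a direct summand. But the first map is not injective, since $z\notin L$.
\end{proof}

\begin{clly}\label{cor:gap}
Let $c\in\{1,2\}$. Suppose that $[C:C\cap U]\leq c$ for every subgroup $C\leq\Gamma$ of order at most $b$. Then $r(L)\geq1/c-2/b$.
\end{clly}
\begin{proof}
We may assume $r(L)<1$, so that $r(\bar L)>0$. Regard $F_L$ as $f$ factors $\Z_p$, none of them small. In \eqref{eq:euler} each factor contributes at least $1/2$, and each factor which is not small contributes at least $1-1/b$.

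If $c=1$ then all small factors die in $\bar L$. So at least two factors are not small, and $r(L)\geq1-2/b$.

Let $c=2$. If $L$ has three or more factors then $r(L)\geq1/2$. If it has two, they are not both small, since otherwise $\bar L$ would be a free product of two groups of order at most $2$ and $r(\bar L)\leq0$. So $r(L)\geq1/2-1/b$.
\end{proof}

\subsection{Passing to the limit}

\begin{theorem}\label{thm:main}
Let $G$ be a pro-$p$ group with a one-dimensional $G$-space $\Omega$; for example $\Omega=G/\famS$ where $\cd_p(G,\famS)\leq1$. If $H,K\leq G$ have finite Kurosh rank then
\[\sum_{g\in H\lqt G/K}\kb(H\cap gKg^{-1})\leq\sigma(G)\,\kb(H)\,\kb(K).\]
\end{theorem}
\begin{proof}
Take $g_1,\ldots,g_n$ in distinct double cosets, put $I_i=H\cap g_iKg_i^{-1}$, and take integers $0\leq c_i\leq\kappa(I_i)$. It suffices to bound $\sum_i(c_i-1)$.

By Lemma \ref{lem:kurosh}, the subgroup generated by $H$, $K$ and the $g_i$ has finite Kurosh rank. Passing to this subgroup does not increase $\sigma$. So we may assume that
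\[G=A_1\amalg\cdots\amalg A_m\amalg F,\]
with $F$ free of finite rank. We may also replace $\Omega$ by the standard space, which has the same non-trivial stabilisers. Write $\sigma=\sigma(G)$.

\medskip\noindent\emph{Step 1: making $K$ a free factor of an open subgroup.}
Write $K=K_{\omega_1}\amalg\cdots\amalg K_{\omega_s}\amalg F_K$. Choose $U_0$ as in Lemma \ref{lem:semicts}, both for this decomposition and for data witnessing each inequality $\kappa(I_i)\geq c_i$. By compactness there is an open normal subgroup $U$ of $G$, contained in $U_0$, such that the sets $Hg_iKU$ are distinct and
\[HU\cap g_iKUg_i^{-1}\leq I_iU_0\quad\text{for all }i.\]
The group $V=KU$ has finite Kurosh rank, by the Kurosh theorem for open subgroups \cite[Theorem 9.1.9]{RZ10}. By Lemmas \ref{lem:semicts} and \ref{lem:kurosh}(c),
\[K_1=V_{\omega_1}\amalg\cdots\amalg V_{\omega_s}\amalg F_K\]
is part of a Kurosh decomposition of $V$. We have $K\leq K_1\leq KU$ and $\kappa(K_1)\leq\kappa(K)$.

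\medskip\noindent\emph{Step 2: making the factors finite.}
Fix an integer $b>2\sigma$. If $\sigma\notin\{1,2\}$, put $W=U$. If $\sigma\in\{1,2\}$, choose an open normal $W\leq U$ such that every subgroup of $G/W$ of order at most $b$ has image of order at most $\sigma$ in $G/U$. Such a $W$ exists: otherwise an inverse limit of offending subgroups would be a finite subgroup of $G$ of order greater than $\sigma$.

Let $Z\leq W$ be generated by all the stabilisers $W_\omega$, and use bars for images in
\[\bar G=G/Z=\bar A_1\amalg\cdots\amalg\bar A_m\amalg F,\qquad\bar A_j=A_j/(A_j\cap W).\]
This group has finite factors, with standard space $Z\lqt\Omega$. The group $\bar V$ is obtained from a Kurosh decomposition of $V$ by replacing each factor $V_\omega$ with $V_\omega/W_\omega$. Hence $\bar K_1$ is a free factor of $\bar V$.

By Lemma \ref{lem:kurosh}(d) we have $\kappa(\bar H)\leq\kappa(H)$ and $\kappa(\bar K_1)\leq\kappa(K)$. The group
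\[Q_i=\bar H\cap\bar g_i\bar K_1\bar g_i^{-1}\]
is the image of a subgroup lying between $I_i$ and $I_iU_0$. So $\kappa(Q_i)\geq c_i$ by Lemma \ref{lem:semicts}.

\medskip\noindent\emph{Step 3: making the factors large.}
Let $D$ be elementary abelian of order greater than $pb$, and put
\[\Gamma=(\bar A_1\times D)\amalg\cdots\amalg(\bar A_m\times D)\amalg F.\]
Let $\theta\colon\Gamma\to\bar G$ be the natural retraction. The standard space of $\bar G$ embeds in that of $\Gamma$, and each of its points $w$ has stabiliser $\Gamma_w=\bar G_w\times D_w$ with $D_w\cong D$.

For finitely generated $Q\leq\bar G$, let $Q^D$ be generated by $Q$ and the $D_w$ with $Q_w\neq1$. By Lemma \ref{lem:retract}, it is obtained from a Kurosh decomposition of $Q$ by multiplying each finite factor by $D$. Thus
\[\bar r(\bar H^D)\leq\kb(H),\qquad\bar r(\bar K_1^D)\leq\kb(K).\]
The $\bar g_i$ lie in distinct $(\bar H^D,\bar K_1^D)$-double cosets, as one sees in $G/U$. The finitely generated group $R_i=\bar H^D\cap\bar g_i\bar K_1^D\bar g_i^{-1}$ contains $Q_i^D$, and $\theta$ retracts it onto $Q_i$. So Lemma \ref{lem:retract}, (F1) and \eqref{eq:euler} give
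\[r(R_i)\geq c_i(1-1/|D|)-1.\]

The group $V^*=\theta^{-1}(\bar V)$ retracts onto $\bar K_1$, by way of $\bar V$. At each singular point $w$ of $\bar K_1$ its stabiliser is $(\bar K_1)_w\times D_w$, by (F2). So $\bar K_1^D$ is a free factor of $V^*$, by Lemma \ref{lem:retract}. We are therefore in the situation of Section \ref{sec:small}, with subgroups $\theta^{-1}(\bar U)$, $V^*$ and $\bar K_1^D$.

\medskip\noindent\emph{Step 4: the estimate.}
Any critical subgroup $L$ of $\kk{\Gamma/\bar K_1^D}$ satisfies $r(L)\geq1/\sigma-2/b$. If $\sigma\in\{1,2\}$ this follows from Corollary \ref{cor:gap} and the choice of $W$; otherwise it follows from \eqref{eq:gap}. So \eqref{eq:dictionary} and \eqref{eq:key} give
\[\sum_i\Big(c_i\big(1-1/|D|\big)-1\Big)\leq\sum_i\bar r(R_i)\leq\frac{\kb(H)\,\kb(K)}{1/\sigma-2/b}.\]
This also holds when $\lambda=0$, since the middle sum then vanishes. Now let $|D|\to\infty$, and then $b\to\infty$.
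\end{proof}

\section{Sharpness and applications}\label{sec:applications}

The examples which show that $\sigma(G)$ cannot be lowered are adapted from those of Dicks and Ivanov \cite[Section 2]{DI08}.

\begin{prop}\label{prop:sharp}
Let $G=A\amalg B$, where $A$ and $B$ are non-trivial and not both of order $2$. There is a finitely generated $H\leq G$ with $\kb(H)>0$ such that equality holds in Theorem \ref{thm:main} for $K=H$.
\end{prop}
\begin{proof}
According to the four cases in the definition of $\sigma(G)$, the factors contain subgroups $C$ and $C'$ of the following kinds: two copies of $\Z_p$; two groups of order $p$; a group of order $2$ and a copy of $\Z_2$; groups of orders $2$ and $4$. For the third case, note that a pro-$2$ group of order greater than $2$ with no subgroup of order $4$ has an element of infinite order.

After conjugating, $C$ and $C'$ fix distinct points of the standard space. They then generate $L=C\amalg C'$, and $r(L)=1/\sigma(G)$. Let $H$ be an open normal free subgroup of $L$, of index $q$. Its point stabilisers are procyclic, so $\kb(H)=d(H)-1=q\,r(L)$. The $q$ double cosets contained in $L$ contribute $q\,\kb(H)=\sigma(G)\kb(H)^2$ to the sum.
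\end{proof}

We turn to the ordinary rank. Let $G=A_1\amalg\cdots\amalg A_m$ and let $H\leq G$ be finitely generated. Put
\[s_j(H)=\sum_{x\in A_j\lqt G/H}\bar d(A_j\cap xHx^{-1}).\]
From a Kurosh decomposition of $H$ we read off
\begin{equation}\label{eq:rank}
\bar d(H)=\kb(H)+\sum_js_j(H).
\end{equation}
The same formula holds for any subgroup of finite Kurosh rank, both sides possibly being infinite.

Let $K$ also be finitely generated. The sum of $s_j(H\cap gKg^{-1})$ over the double cosets is the sum of $\bar d$ over the stabilisers of the $A_j$-orbits on $G/H\times G/K$. Group these orbits by their images in $A_j\lqt G/H$ and $A_j\lqt G/K$. If $A_j$ satisfies the strengthened Hanna Neumann inequality, we may apply it to each such family of orbits and obtain
\begin{equation}\label{eq:vertices}
\sum_{g\in H\lqt G/K}s_j(H\cap gKg^{-1})\leq s_j(H)\,s_j(K).
\end{equation}

\begin{theorem}\label{thm:closure}
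If two torsion-free pro-$p$ groups satisfy the strengthened Hanna Neumann inequality, then so does their free pro-$p$ product.
\end{theorem}
\begin{proof}
The product $G$ is torsion-free by Lemma \ref{lem:kurosh}(b), so $\sigma(G)=1$. By Theorem \ref{thm:main}, \eqref{eq:rank} and \eqref{eq:vertices},
\[\sum_{g\in H\lqt G/K}\bar d(H\cap gKg^{-1})\leq\kb(H)\kb(K)+\sum_js_j(H)s_j(K)\leq\bar d(H)\,\bar d(K).\qedhere\]
\end{proof}

Free pro-$p$ groups \cite{Jai17} and non-solvable Demushkin groups \cite{JS19} satisfy the strengthened Hanna Neumann inequality. Hence so does any finite free product of such groups.

Finally, Shusterman and Zalesskii \cite{SZ20} proved that the intersections in the next statement are finitely generated. We can now bound their rank.

\begin{clly}\label{cor:galois}
Let $p$ be odd, and let $H$ and $K$ be finitely generated subgroups of a Sylow pro-$p$ subgroup of the absolute Galois group of a global field of characteristic other than $p$. Then
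\[\bar d(H\cap K)\leq2\,\bar d(H)\,\bar d(K).\]
\end{clly}
\begin{proof}
By a theorem of Efrat \cite{Efr99}, in the form used in \cite[Section 1]{SZ20}, the finitely generated group $\gp{H,K}$ is a free product of subgroups $A_j$ of Demushkin groups. These are torsion-free since $p$ is odd. So $\kb(H\cap K)\leq\kb(H)\kb(K)$ by Theorem \ref{thm:main}.

If $A_j$ lies in a non-solvable Demushkin group then $s_j(H\cap K)\leq s_j(H)s_j(K)$, by \cite{JS19} and \eqref{eq:vertices}. For the remaining indices $j$, every subgroup of $A_j$ is generated by two elements. The sum of $s_j(H\cap K)$ over these indices is therefore at most $\kb(H\cap K)+1$. It is zero unless $s_j(H)s_j(K)\geq1$ for one of them. Now \eqref{eq:rank} gives
\[\bar d(H\cap K)\leq2\,\kb(H)\kb(K)+\sum_js_j(H)s_j(K)\leq2\,\bar d(H)\,\bar d(K).\qedhere\]
\end{proof}

\begin{thebibliography}{AMS14}

\bibitem[AMS14]{AMS14} Y.~Antol\'in, A.~Martino and I.~Schwabrow. Kurosh rank of intersections of subgroups of free products of right-orderable groups. \emph{Math. Res. Lett.} 21 (2014), 649--661.

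\bibitem[Coh06]{Coh06} P.~M. Cohn. \emph{Free ideal rings and localization in general rings}. Cambridge University Press, 2006.

\bibitem[DI08]{DI08} W.~Dicks and S.~V. Ivanov. On the intersection of free subgroups in free products of groups. \emph{Math. Proc. Cambridge Philos. Soc.} 144 (2008), 511--534.

\bibitem[Efr99]{Efr99} I.~Efrat. Finitely generated pro-$p$ absolute Galois groups over global fields. \emph{J. Number Theory} 77 (1999), 83--96.

\bibitem[Fri15]{Fri15} J.~Friedman. Sheaves on graphs, their homological invariants, and a proof of the Hanna Neumann conjecture, with an appendix by W.~Dicks. \emph{Mem. Amer. Math. Soc.} 233 (2015), no.~1100.

\bibitem[Iva08]{Iva08} S.~V. Ivanov. On the Kurosh rank of the intersection of subgroups in free products of groups. \emph{Adv. Math.} 218 (2008), 465--484.

\bibitem[Jai17]{Jai17} A.~Jaikin-Zapirain. Approximation by subgroups of finite index and the Hanna Neumann conjecture. \emph{Duke Math. J.} 166 (2017), 1955--1987.

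\bibitem[JS19]{JS19} A.~Jaikin-Zapirain and M.~Shusterman. The Hanna Neumann conjecture for Demushkin groups. \emph{Adv. Math.} 349 (2019), 1--28.

\bibitem[Lub82]{Lub82} A.~Lubotzky. Combinatorial group theory for pro-$p$-groups. \emph{J. Pure Appl. Algebra} 25 (1982), 311--325.

\bibitem[Min12]{Min12} I.~Mineyev. Submultiplicativity and the Hanna Neumann conjecture. \emph{Ann. of Math.} 175 (2012), 393--414.

\bibitem[NSW08]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg. \emph{Cohomology of number fields}. Second edition, Springer, 2008.

\bibitem[RZ10]{RZ10} L.~Ribes and P.~Zalesskii. \emph{Profinite groups}. Second edition, Springer, 2010.

\bibitem[SZ20]{SZ20} M.~Shusterman and P.~Zalesskii. Virtual retraction and Howson's theorem in pro-$p$ groups. \emph{Trans. Amer. Math. Soc.} 373 (2020), 1501--1527.

\bibitem[Wil22]{Wil22} G.~Wilkes. Relative extensions and cohomology of profinite groups. arXiv preprint, 2022.

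\end{thebibliography}
\end{document}
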